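# The cohomology algebra of a fibre beyond the Anick range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menichi proved that commutative models compute the mod $p$ cohomology algebra of the homotopy fibre of an inclusion of finite $r$-connected complexes of dimension at most $rp$, and that this algebra has divided powers. We extend both results to homotopy pullbacks and to dimension $(2p-2)r$, provided one family of Steenrod operations vanishes. With no condition on operations, we raise the bound from $rp$ to $(r+1)p$ for odd $r\ge3$, and from $p$ to $2p-2$ for $r=1$. This determines the optimal unconditional bound for every $r\ge2$, and determines it to within one for $r=1$.

## 1. Introduction

Throughout, $p$ is an odd prime, $k=\mathbb F_p$ and $r\ge1$. Cohomology and normalized singular cochains have coefficients in $k$. A *dga* is an augmented differential graded algebra, and a *cdga* is a commutative one.

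Let $X\to B\leftarrow E$ be pointed maps of simply connected CW complexes with finite-dimensional cohomology, and let $F$ be their homotopy pullback. A *commutative model* is a diagram of cdgas $A_X\leftarrow A_B\to A_E$, together with a zigzag of quasi-isomorphisms of diagrams of dgas joining it to $C^*X\leftarrow C^*B\to C^*E$. By the Eilenberg–Moore theorem [5], such a model gives a linear isomorphism
$$\operatorname{Tor}_{A_B}(A_X,A_E)\cong H^*(F).\tag{1}$$
Both sides are algebras. We call the model *multiplicative* if (1) is an isomorphism of algebras.

### Previous results

Anick [1] constructed commutative models of finite $r$-connected complexes $B$ of dimension $\le rp$, and showed that $p$-th powers vanish in $\tilde H^*(\Omega B)$. Halperin [11] showed that $H^*(\Omega B)$ then has divided powers.

Menichi [14, Theorems A and B] treated fibres, the case $X=*$. For an inclusion $E\subset B$ of finite $r$-connected complexes of dimension $\le rp$, he proved that a multiplicative commutative model exists and that $H^*(F)$ has divided powers. In [15] he proved the vanishing of $p$-th powers for pullbacks in which $\tilde H^*(B)$ lies in degrees $[r+1,rp]$ and $\tilde H^*(X\times E)$ lies in degrees $[r,rp-1]$. His example $\Sigma\mathbb CP^p$ shows that the bound $rp$ is sharp for $r=2$. To my knowledge, it has remained the best general bound for every $r$.

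Without a dimension bound, the product on $H^*(F)$ can be described using higher cochain operations; see Munkholm [16], and Franz [8] with the work of Carlson cited there. These descriptions do not supply commutative models. Young [17] and Flynn-Connolly [7] study rectification of $E_2$- and $E_\infty$-structures to commutative ones.

### New results

Using a mapping cylinder, assume that $X$ and $E$ are subcomplexes of $B$ meeting only in the base point. The six *associated spaces* are
$$X,\quad E,\quad B,\quad B/X,\quad B/E,\quad B/(X\vee E).$$
The diagram has *range $[r+1,d]$* if the reduced cohomology of all six lies in degrees $r+1,\dots,d$. Equivalently, this holds for $X,B,E$, and $H^d(B)\to H^d(X)\oplus H^d(E)$ is onto. In particular, it holds for $r$-connected complexes $X,E\subset B$ of dimension $\le d$ with $X\cap E=*$. Menichi's setting is $X=*$ and $d=rp$.

**Theorem 1.** *Let $q\in\{2p-2,\,2p-1,\,2p\}$, and suppose the diagram has range $[r+1,qr]$. Assume that, in the associated spaces and for all $m\ge1$:*

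1. *$P^m=0$ on $H^{2m+1}$;*
2. *if $q\ge2p-1$, then $\beta P^{m-1}=0$ on $H^{2m}$;*
3. *if $q=2p$, then $P^{m-1}=0$ on $H^{2m}$.*

*Then:*

*(a) the diagram has a multiplicative commutative model;*

*(b) $H^*(F)$ is a divided powers algebra. In particular, $p$-th powers vanish in $\tilde H^*(F)$.*

Only condition 1 is needed up to dimension $(2p-2)r$. If $B$ has only even-dimensional cells, conditions 1 and 2 are automatic, so the theorem applies up to dimension $(2p-1)r$. Other fields of characteristic $p$ are covered by extension of scalars.

Put
$$d(r,p)=\begin{cases}rp&\text{if $r$ is even},\\ (r+1)p&\text{if $r\ge3$ is odd},\\ 2p-2&\text{if } r=1.\end{cases}$$

**Theorem 2.** *Conclusions (a) and (b) hold for every diagram of range $[r+1,d(r,p)]$. They also hold in range $[2,2p-1]$ if $\beta$ vanishes on $H^2$ of the associated spaces.*

**Theorem 3.** *In each of the following cases there is a finite $r$-connected complex $B$ for which both (a) and (b) fail, with $X=E=*$:*

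*(i) $r\ge2$ and $\dim B=d(r,p)+1$;*

*(ii) $r=1$, $\dim B=2p$, and $B$ has only even-dimensional cells;*

*(iii) $r\ge2$, $\dim B=2pr+1$, and $B$ satisfies conditions 1–3 with $q=2p$.*

The only unconditional case left open is $r=1$ in dimension $2p-1$. I do not claim that $(2p-2)r$ is optimal under condition 1 alone.

### Method

We work with the $E_\infty$-structure on cochains, an approach to Anick's theorem suggested by Mandell (see [17]). The product on Tor involves only operations of arity $j$ and degree at most $j-1$. On inputs of degree at least $r+1$, these take values in degree at least $jr+1$. In Anick's range only the arities $j<p$ matter, and there $j!$ is invertible.

We use instead that $\mathrm{Lie}(j)$ is projective whenever $j$ itself is invertible. Below arity $2p$, all obstructions are then concentrated in arity $p$, where they are Steenrod operations.

## 2. Conventions and quoted results

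Complexes are cohomologically graded, with $(sM)^n=M^{n+1}$. Operads have lower grading: an element of $\mathcal P(j)_i$ acts with arity $j$ and lowers degree by $i$. Operads have no arity zero, and a dga is identified with its augmentation ideal when regarded as an algebra over an operad. We write $\mathbf B$ and $\mathbf\Omega$ for the bar and cobar constructions. Tor is computed by the two-sided bar construction and is invariant under quasi-isomorphisms.

**(F1) Steenrod operations [2, 13].** The Barratt–Eccles operad $\mathcal E$ has a surjective quasi-isomorphism to $\mathrm{Com}$ and contains the associative operad. It acts naturally on reduced normalized cochains, extending the cup product. For a cocycle $z$ of degree $n$, evaluation on $z^{\otimes p}$ gives maps
$$H_i(\Sigma_p;\mathrm{sgn}^{\otimes n})\to H^{pn-i}.$$
For $0\le i\le2p-2$ the source vanishes except in the following cases, where the image is spanned by the indicated class.

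| $n$ | $i$ | class |
|---|---|---|
| $2m$ | $0$ | $[z]^p$ |
| $2m+1$ | $p-2$ | $\beta P^m[z]$ |
| $2m+1$ | $p-1$ | $P^m[z]$ |
| $2m$ | $2p-3$ | $\beta P^{m-1}[z]$ |
| $2m$ | $2p-2$ | $P^{m-1}[z]$ |

**(F2) The operad $\mathcal C=C_\infty$ [9].** Its algebras are the $A_\infty$-algebras $M$ whose structure maps $b_j:(sM)^{\otimes j}\to sM$ vanish on shuffle products. As a graded operad it is free on modules $Q(j)$, $j\ge2$, placed in degree $j-2$. Up to the sign representation, $Q(j)$ is the module of multilinear words modulo shuffles, which is $\mathrm{Lie}(j)^\vee$. The map $\mathcal C\to\mathrm{Com}$ is a quasi-isomorphism over every field.

**(F3) Bar and cobar [12].** For a dga $A$, the counit $\mathbf{\Omega B}A\to A$ is a quasi-isomorphism. For an $A_\infty$-algebra $M$ and $D=\mathbf BM$, the natural chain map $k\oplus M\to\mathbf\Omega D$ is a quasi-isomorphism. So is the dga map
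$$\kappa:\mathbf\Omega(D\otimes D)\to\mathbf\Omega D\otimes\mathbf\Omega D$$
defined by $\tau\otimes\epsilon+\epsilon\otimes\tau$, where $\tau$ is the universal twisting cochain and $\epsilon$ is the counit. (Filtering by the number of letters from $M$ reduces the last two statements to the case of trivial operations.)

**(F4) Lie algebra cochains [11; 6, 6.11].** Let $L$ be a positively graded chain Lie algebra of finite type. The Cartan–Chevalley–Eilenberg algebra $C^*(L)$ is a cdga, free as a graded commutative algebra on $(sL)^\vee$. The natural twisting cochain $t:(UL)^\vee\to L^\vee\to C^*(L)$ induces a quasi-isomorphism $\mathbf\Omega((UL)^\vee)\to C^*(L)$. This map is dual to the inclusion $C_*(L)\to\mathbf BUL$.

**(F5) Divided powers [4].** The bar construction of a cdga is a cdga under the shuffle product. It has natural divided powers on the even elements of its augmentation ideal, and $d\gamma_i(x)=\gamma_{i-1}(x)\,dx$. For a word $w$, the element $\gamma_i(w)$ is the signed sum of those shuffles of $i$ copies of $w$ that keep the first letters in order.

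## 3. Two operads

Suppose an operad is free, as a graded operad, on projective modules, and that the differential of each generator involves only generators of lower arity, or of the same arity and lower degree. Then maps out of it lift along surjective quasi-isomorphisms, by induction on arity and degree. A lift given on the generators of arity $\le j$ can always be extended. We call such an operad *cofibrant*.

Choose projective resolutions $\tilde Q(j)\to Q(j)$ over $k\Sigma_j$, placed in degrees $\ge j-2$. If $p\nmid j$, take $\tilde Q(j)=Q(j)$. This is allowed by the Dynkin–Specht–Wever identity: the bracketing map $k\Sigma_j\to\mathrm{Lie}(j)$ restricts to multiplication by $j$ on $\mathrm{Lie}(j)$. So $\mathrm{Lie}(j)$, and hence $Q(j)$, is projective when $p\nmid j$.

**Lemma 4.** *The free graded operad $\mathcal P$ on the $\tilde Q(j)$ has a differential for which it is cofibrant and the projection $\rho:\mathcal P\to\mathcal C$ is a surjective quasi-isomorphism. The complex $W=\mathcal P(p)$ is a projective resolution of $k$ over $k\Sigma_p$. Its decomposable part is $W_{\le p-3}$, and $W_i=\tilde Q(p)_i$ for $i\ge p-2$.*

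*Proof.* A superscript $[j]$ denotes the suboperad generated in arities $\le j$. Suppose $\mathcal P^{[j-1]}\to\mathcal C^{[j-1]}$ is a surjective quasi-isomorphism. Then the chain map
$$\tilde Q(j)\to Q(j)\xrightarrow{d}\mathcal C^{[j-1]}(j)$$
of degree $-1$ lifts to a chain map $\partial:\tilde Q(j)\to\mathcal P^{[j-1]}(j)$. Give the new generators the differential $d_{\tilde Q}+\partial$.

To see that $\mathcal P^{[j]}\to\mathcal C^{[j]}$ is a quasi-isomorphism, filter by the number of vertices of a tree. This filtration is finite in each arity. The associated graded map is a sum, over leaf-labelled trees, of tensor products of the maps $\tilde Q(l)\to Q(l)$. It is a quasi-isomorphism by the Künneth theorem.

A tree with $p$ leaves and $v\ge2$ vertices involves only arities below $p$, so it contributes in degree $p-1-v\le p-3$. Its root partitions the leaves into $l$ blocks with $1<l<p$. No such partition is invariant under a $p$-cycle. Hence the decomposable part of $W$ is free over a Sylow $p$-subgroup, and is therefore projective. Finally, $W$ resolves $k$ by (F2). ∎

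Fix a map $\mathcal P\to\mathcal E$ over $\mathrm{Com}$. Reduced cochains are then naturally $\mathcal P$-algebras.

A *multiplication* on a coaugmented dg coalgebra $D$ is a dg coalgebra map $\mu:D\otimes D\to D$ with two-sided unit $1$. Associativity is not required. We construct multiplications on bar constructions by lifting, as in Fresse [10].

An $A_\infty$-structure on $M$, together with a multiplication on $\mathbf BM$, is specified by the following components:

- operations $m_j$, for $j\ge2$, of arity $j$ and degree $j-2$;
- operations $\mu_{a,b}$, for $a,b\ge1$, of arity $a+b$ and degree $a+b-1$.

They satisfy the $A_\infty$ equations and the components of $d\mu=\mu d$. The latter have the form
$$d\mu_{a,b}=\pm m_{a+b}\circ\mathrm{sh}_{a,b}+(\text{composites of operations of lower arity, each involving some }\mu_{a',b'}).$$
The right side of each equation is a cycle by the preceding equations: apply the identity $d\Delta+\Delta d=0$ to $\Delta=d\mu-\mu d$. Thus these structures are the algebras over a cofibrant operad $\mathcal O$, freely generated by the $m_j$ and $\mu_{a,b}$. **Every generator of $\mathcal O$ of arity $j$ has degree at most $j-1$.**

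The shuffle product corresponds to the map $\mathcal O\to\mathcal C$ given by $m_j\mapsto m_j$ and $\mu_{a,b}\mapsto0$. Fix a lift $\lambda:\mathcal O\to\mathcal P$. Every $\mathcal P$-algebra $M$ now has a functorial bar construction $\mathbf B_\lambda M$ with a multiplication.

**Lemma 5.** *For $\mathcal E$-algebras $M$, the dg coalgebra $\mathbf B_\lambda M$ is naturally isomorphic to the bar construction of the underlying dga.*

*Proof.* The two $A_\infty$-structures come from two maps $A_\infty\to\mathcal E$ over $\mathrm{Com}$. We construct an $A_\infty$-morphism between them with components $\phi_j\in\mathcal E(j)_{j-1}$ and $\phi_1=1$. Inductively, its $j$-th equation prescribes $d\phi_j$ to be a given cycle of degree $j-2$. For $j=2$ this cycle is the difference of the two products, which maps to zero in $\mathrm{Com}$. For $j>2$ it has positive degree. In both cases it is a boundary. Since $\phi_1=1$, the resulting coalgebra map is an isomorphism. ∎

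## 4. The $p$-fold product

In Sections 4–7 we assume the hypotheses of Theorem 1.

A *diagram* now means a diagram of complexes $M=(M_X\leftarrow M_B\to M_E)$. Tensor products are taken at each vertex. Let $\operatorname{Hom}(N,M)$ be the complex of triples of graded linear maps commuting with the arrows. Put $\operatorname{End}_M(j)=\operatorname{Hom}(M^{\otimes j},M)$. An operad map $\mathcal P\to\operatorname{End}_M$ makes $M$ a diagram of $\mathcal P$-algebras and strict morphisms.

Call $M$ *fibrant* if $M_B\to M_X\oplus M_E$ is onto, and write $M_0$ for its kernel. For fibrant $M$ there is an exact sequence
$$0\to\operatorname{Hom}_k(N_B,M_0)\to\operatorname{Hom}(N,M)\to\operatorname{Hom}_k(N_X,M_X)\oplus\operatorname{Hom}_k(N_E,M_E)\to0.$$
It has the following consequence.

**(H)** For fibrant $M$, the functor $\operatorname{Hom}(-,M)$ is exact and preserves quasi-isomorphisms. For any $N$, the functor $\operatorname{Hom}(N,-)$ preserves quasi-isomorphisms between fibrant diagrams.

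Let $C$ be the diagram of reduced cochains. It is fibrant. We first replace it by a small fibrant diagram.

Choose a homogeneous basis of $\tilde H^*(B)$ containing bases of the kernels of both restriction maps. The nonzero images of basis vectors are linearly independent in $\tilde H^*(X)$, and likewise in $\tilde H^*(E)$. Extend them to bases. This decomposes $H(C)$ into *lines* $J$. Each line is concentrated in one degree $n$, equals $k$ on a set of vertices called its support, and has identity maps within the support. The possible supports correspond to the associated spaces $Y_J$:

| support | $X$ | $E$ | $X,B,E$ | $B,E$ | $X,B$ | $B$ |
|---|---|---|---|---|---|---|
| $Y_J$ | $X$ | $E$ | $B$ | $B/X$ | $B/E$ | $B/(X\vee E)$ |

We form these quotients in singular simplicial sets. Then $\operatorname{Hom}(J,C)$ is, up to a shift, the reduced cochain complex of $Y_J$. By the exact sequences of the pairs, the inclusion $J\subset H(C)$ is induced by a chain map $J\to C$, that is, by a cocycle $z_J$ on $Y_J$.

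The last three types of line are fibrant, and for them we put $G_J=J$. For the first three, form $G_J$ by adjoining elements $y,dy$ to $J_B$, with $|y|=n$. If $J_X\ne0$, send $y$ to the generator of $J_X$ and to zero in $J_E$. If $J_X=0$, send $y$ to the generator of $J_E$. Then $G_J$ is fibrant and $J\to G_J$ is a quasi-isomorphism.

Put $G=\bigoplus_JG_J$. By (H), the cocycles $z_J$ extend to a quasi-isomorphism $\iota:G\to C$. The complexes $G_X$, $G_E$ and $G_0$ have zero differential. They are therefore isomorphic to $\tilde H^*(X)$, $\tilde H^*(E)$ and $H^*(B,X\vee E)$. Consequently,
$$G\text{ is finite-dimensional and concentrated in degrees }[r+1,qr].\tag{2}$$

Let $\varepsilon:W\otimes_{\Sigma_p}G^{\otimes p}\to(G^{\otimes p})_{\Sigma_p}$ be induced by the augmentation of $W$. Let $\alpha:W\otimes_{\Sigma_p}G^{\otimes p}\to C$ be $\iota^{\otimes p}$ followed by the action of $W$ on $C$.

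**Lemma 6.** *There is a chain map of diagrams $\pi:(G^{\otimes p})_{\Sigma_p}\to C$ such that $\alpha$ and $\pi\varepsilon$ are homotopic on $W_{\le q-2}\otimes_{\Sigma_p}G^{\otimes p}$.*

*Proof.* The diagram $G^{\otimes p}$ is the equivariant direct sum of the $G_J^{\otimes p}$ and of the mixed terms. The mixed terms form a sum of diagrams induced from proper Young subgroups, whose orders are prime to $p$. On this summand $\varepsilon$ is a quasi-isomorphism, so (H) supplies $\pi$.

Now fix a line $J$ of degree $n$, and write $z=z_J$. Since $W_{\le q-2}$ is a bounded complex of projectives, the map
$$W_{\le q-2}\otimes_{\Sigma_p}J^{\otimes p}\to W_{\le q-2}\otimes_{\Sigma_p}G_J^{\otimes p}$$
is a quasi-isomorphism. By (H), it suffices to check the homotopy on its source.

Up to a shift, a map from that source to $C$ is a map of complexes of vector spaces from $W_{\le q-2}\otimes_{\Sigma_p}\mathrm{sgn}^{\otimes n}$ to the reduced cochains of $Y_J$. Its homotopy class is determined by its effect on homology. Both $\alpha$ and $\pi\varepsilon$ are defined on all of $W$, so we need only compare them on $H_i(\Sigma_p;\mathrm{sgn}^{\otimes n})$ for $i\le q-2$.

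For $0<i\le q-2$, the map $\pi\varepsilon$ gives zero, and $\alpha$ gives zero by (F1) and conditions 1–3. If $n$ is odd then $H_0=0$, and we take $\pi=0$ on this summand.

If $n$ is even, define $\pi$ on $J^{\otimes p}$ by the cocycle $z^p$. It remains to extend $\pi$ to $(G_J^{\otimes p})_{\Sigma_p}$ when $G_J\ne J$. By symmetry, assume that $y$ maps to the generator of $J_X$. At the vertex $B$, the additional summands are the subcomplexes
$$J_B^{\otimes(p-i)}\otimes\langle y^i,y^{i-1}dy\rangle\quad(0<i<p),\qquad\langle y^{p-1}dy\rangle,\qquad\langle y^p\rangle.$$
On each of them we must lift a prescribed chain map along the surjection $C_B\to C_X\oplus C_E$.

The summands with $0<i<p$ are acyclic, so lifts exist. On $y^{p-1}dy$ the prescribed map is zero. On $y^p$ it is $(z_X^p,0)$, where $z_X$ is the component of $z$ at $X$. This lifts to a cocycle exactly when the connecting map $\delta$ of the pair $(B,X\vee E)$ kills its class. We have
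$$\delta([z_X]^p,0)=P^{n/2}\,\delta([z_X],0)=0$$
by condition 1 for $B/(X\vee E)$, since $\delta([z_X],0)$ has degree $n+1$. ∎

## 5. The Lie model

We transfer the $\mathcal P$-structure to $G$ using an endomorphism operad, as in Berger–Moerdijk [3], and normalize it in arity $p$.

**Proposition 7.** *There are a structure $\theta:\mathcal P\to\operatorname{End}_G$ and quasi-isomorphisms of diagrams of $\mathcal P$-algebras $C\leftarrow Z\to G$ such that:*

*(i) $\theta=0$ on $W_i$ for $p-1\le i\le q-2$;*

*(ii) on $W_{p-2}$ we have $\theta=h\circ d$, for an equivariant linear map $h:W_{p-3}\to\operatorname{End}_G(p)$.*

*Proof.* Let $e:C'\to C$ be the natural surjection from the contractible path complex $C'=C\oplus s^{-1}C$. Put $Z=G\oplus C'$ and $u=(\iota,e):Z\to C$, and let $v:Z\to G$ be the projection. Then $u$ and $v$ are quasi-isomorphisms, and $u\simeq\iota v$. The map $(u,v):Z\to C\oplus G$ has a section as a map of graded diagrams.

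Let $\mathcal R(j)$ consist of the triples
$$(\phi_C,\phi_Z,\phi_G)\in\operatorname{End}_C(j)\times\operatorname{End}_Z(j)\times\operatorname{End}_G(j)$$
with $u\phi_Z=\phi_Cu^{\otimes j}$ and $v\phi_Z=\phi_Gv^{\otimes j}$. These form an operad. The graded section shows that $\mathcal R\to\operatorname{End}_C\times\operatorname{End}_G$ is onto. In particular, the kernel $\mathcal K$ of $\mathcal R\to\operatorname{End}_C$ maps onto $\operatorname{End}_G$.

With $Z'=\ker u$, this kernel is the pullback
$$\mathcal K(j)=\operatorname{Hom}(Z^{\otimes j},Z')\times_{\operatorname{Hom}(Z^{\otimes j},G)}\operatorname{Hom}(G^{\otimes j},G).$$
The first leg is onto, and the second is a quasi-isomorphism by (H). Since $Z'$ is fibrant and acyclic, $\mathcal K(j)$ is acyclic. So $\mathcal R\to\operatorname{End}_C$ is a surjective quasi-isomorphism.

Lift the action on $C$ to $\Theta:\mathcal P^{[p]}\to\mathcal R$, and let $\theta$ be its $G$-component. Restrict the action on $Z$ to $W\otimes_{\Sigma_p}G^{\otimes p}$, using $G\subset Z$. Composing with $u$ gives $\alpha$, and composing with $v$ gives $\theta$. Hence $\iota\theta\simeq\alpha$. By Lemma 6 and (H), there are a chain map $\pi':(G^{\otimes p})_{\Sigma_p}\to G$ and an equivariant map $h:W_{\le q-2}\to\operatorname{End}_G(p)$ of degree one such that
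$$\theta=\pi'\varepsilon+dh+hd\quad\text{on }W_{\le q-2}.$$

Define $\eta:W\to\mathcal K(p)$ as follows. On $W_i$ with $p-2\le i\le q-2$, let it be an equivariant lift of $h$, which exists by projectivity. In all other degrees let it be zero. Replace $\Theta|_W$ by $\Theta-d\eta-\eta d$.

This chain map is unchanged on the decomposables $W_{\le p-3}$, and its $C$-component is unchanged. It therefore defines another lift $\mathcal P^{[p]}\to\mathcal R$. Its $G$-component satisfies (i) and (ii), because $\varepsilon$ vanishes on $W_i$ for $i\ge p-2\ge1$. Extend this lift to $\mathcal P$. ∎

**Proposition 8.** *There is a diagram $L_X\to L_B\leftarrow L_E$ of chain Lie algebras, free as graded Lie algebras on $V=(sG)^\vee$, such that $\mathbf B_\lambda G=(UL)^\vee$ as diagrams of dg coalgebras with multiplication.*

*Proof.* **Step 1: a $\mathcal C$-structure.** Define a map of graded operads $\bar\theta:\mathcal C\to\operatorname{End}_G$ on generators by
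$$\bar\theta|_{Q(j)}=\begin{cases}\theta|_{\tilde Q(j)}&j<2p,\ j\ne p,\\ h\circ d&j=p,\\0&j\ge2p.\end{cases}$$
In the first case $\tilde Q(j)=Q(j)$. In the second, $d$ maps $Q(p)$ to $\mathcal C(p)_{p-3}=W_{p-3}$. We claim that
$$\theta(x)=\bar\theta\rho(x)\qquad\text{for all }x\in\mathcal P(j)_i\text{ with }i\le j-1.\tag{3}$$

Suppose $j\ge q$. Both operations take values in degrees at least
$$j(r+1)-(j-1)=jr+1>qr,$$
so both vanish by (2).

Suppose $j\le q-1$. Then $x$ is built from generators of arity at most $2p-1$ and degree at most $q-2$. On these generators (3) holds by definition in arities other than $p$, and by Proposition 7 in arity $p$. This proves (3).

For $c\in Q(j)$, choose $x\in\tilde Q(j)_{j-2}$ with $\rho x=c$. Applying (3) to $x$ and to $dx$ gives
$$d\bar\theta(c)=d\theta(x)=\theta(dx)=\bar\theta(dc).$$
Thus $\bar\theta$ is a map of dg operads.

Equation (3) also applies to the image under $\lambda$ of every generator of $\mathcal O$. Hence $\theta\lambda=\bar\theta\rho\lambda$. This says that $\mathbf B_\lambda G$ is the bar construction of the $\mathcal C$-algebra $(G,\bar\theta)$, and that its multiplication is the shuffle product. Its dual is a diagram of chain Hopf algebras $(TV,d)$ with $V$ primitive.

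**Step 2: the differential consists of Lie polynomials.** This needs proof, because primitives in characteristic $p$ can involve $p$-th powers.

Each map $\bar\theta|_{Q(j)}$ factors through a projective module, and hence through a finitely generated free module. At each vertex we can therefore write
$$b_j=\sum_i c_i\circ\ell_i,$$
where the $c_i:(sG)^{\otimes j}\to sG$ are linear and the $\ell_i\in k\Sigma_j$ annihilate all shuffle sums.

The transpose of $\ell_i$ sends the multilinear word $x_1\cdots x_j$ to an element orthogonal to all shuffles. By (F2), this element lies in $\mathrm{Lie}(j)$. Substituting elements of $V$ for the variables shows that the transpose of $\ell_i$ maps $V^{\otimes j}$ into the Lie subalgebra $L\subset TV$ generated by $V$.

Hence $dV\subset L$, so $L$ is a chain Lie algebra with $UL=(TV,d)$. The arrows of the diagram are linear on $V$, so they preserve $L$. ∎

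## 6. Proof of Theorem 1(a)

Put $A=C^*(L)$, a diagram of cdgas. By Lemma 5, Propositions 7 and 8, (F3) and (F4), there are quasi-isomorphisms of diagrams of dgas
$$k\oplus C\longleftarrow\mathbf{\Omega B}_\lambda C\longleftarrow\mathbf{\Omega B}_\lambda Z\longrightarrow\mathbf{\Omega B}_\lambda G\xrightarrow{\ \psi\ }A.\tag{4}$$
So $A$ is a commutative model. We show that it is multiplicative.

For a diagram $R$ of dgas, write $\operatorname{Tor}(R)=\operatorname{Tor}_{R_B}(R_X,R_E)$. Let $D=\mathbf B_\lambda M$ for a diagram $M$ of $\mathcal P$-algebras. Following the idea of [16], define a product on $\operatorname{Tor}(\mathbf\Omega D)$ by
$$\operatorname{Tor}(\mathbf\Omega D)^{\otimes2}\cong\operatorname{Tor}(\mathbf\Omega D\otimes\mathbf\Omega D)\xrightarrow{\kappa_*^{-1}}\operatorname{Tor}(\mathbf\Omega(D\otimes D))\xrightarrow{\mu_*}\operatorname{Tor}(\mathbf\Omega D).\tag{5}$$
It is natural in $M$, so the two middle arrows of (4) preserve it. It remains to identify it at the two ends.

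**The commutative end.** Take $D=(UL)^\vee$. The twisting cochain $t$ factors through restriction to $L$, and $L$ consists of primitives. Therefore $t\mu=t\otimes\epsilon+\epsilon\otimes t$. It follows that
$$\psi\circ\mathbf\Omega\mu=\mathrm{mult}_A\circ(\psi\otimes\psi)\circ\kappa.$$
Indeed, both sides are algebra maps, since $A$ is commutative, and they agree on generators. So $\psi_*$ carries (5) to the usual product on $\operatorname{Tor}(A)$.

**The topological end.** Replace $E\to B$ by a fibration $E'\to B$, so that $F=X\times_BE'$. By naturality, this does not change Tor or the product (5). The Eilenberg–Moore isomorphism is induced by the map from $C^*X\leftarrow C^*B\to C^*E'$ to the constant diagram at $C^*F$. On reduced cochains this is a map of diagrams of $\mathcal P$-algebras, so it preserves (5).

For a constant diagram, Tor is the cohomology of the dga, compatibly with external products. So for the constant diagram at $C^*F$, the product (5) is
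$$H(\mathbf\Omega\mu)\,H(\kappa)^{-1}:H^*(F)\otimes H^*(F)\to H^*(F).$$
This is an algebra map for the cup product. It restricts to the identity on each factor, because $\mu$ is unital. It therefore sends $a\otimes b=(a\otimes1)(1\otimes b)$ to $ab$.

Hence (1) is an isomorphism of algebras. ∎

## 7. Proof of Theorem 1(b)

Let $R$ be any diagram of cdgas whose diagram of augmentation ideals $\bar R$ is fibrant. Let $K_X$ and $K_E$ be the kernels of $R_B\to R_X$ and $R_B\to R_E$. Fibrancy gives $K_X+K_E=\bar R_B$. Put $K=K_X\cap K_E$ and
$$S(R)=k\ \oplus\ sK\ \oplus\ \bigoplus_{n\ge2}sK_X\otimes(s\bar R_B)^{\otimes(n-2)}\otimes sK_E\ \subset\ \mathbf BR_B.$$
This is a subcomplex, since $K_X$ and $K_E$ are ideals. Every shuffle of some words begins with one of their first letters and ends with one of their last letters. So $S(R)$ is closed under products and divided powers.

**Lemma 9.** *The map $w\mapsto1\otimes w\otimes1$ induces an algebra isomorphism $H(S(R))\cong\operatorname{Tor}(R)$.*

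*Proof.* This is a cdga map into the two-sided bar construction $R_X\otimes\mathbf BR_B\otimes R_E$. Filter both sides by the total number $n$ of factors from augmentation ideals. For $n\ge2$, the graded piece of the target is
$$\operatorname{Cone}(\bar R_B\to\bar R_X)\otimes(s\bar R_B)^{\otimes(n-2)}\otimes\operatorname{Cone}(\bar R_B\to\bar R_E).$$
For $n=1$ it is $\operatorname{Cone}(\bar R_B\to\bar R_X\oplus\bar R_E)$. The three maps here are onto, so the inclusions of $sK_X$, $sK_E$ and $sK$ in their cones are quasi-isomorphisms. The filtration is exhaustive and bounded below, and the lemma follows. ∎

Our diagram $\bar A$ is fibrant. Indeed, $V_X\oplus V_E\to V_B$ is injective, hence so is $L_X\oplus L_E\to L_B$. The image of $\bar A_B\to\bar A_X\oplus\bar A_E$ therefore contains the algebra generators of both summands.

The map $G\to\bar A$ is a quasi-isomorphism of fibrant diagrams. It is an isomorphism in degrees $\le2r$, because brackets in $L$ have degree at least $2r$. Recall that $G_0$ has zero differential and vanishes above degree $qr\le2pr$. For $R=A$ we obtain
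$$H^{>2pr}(K)=0,\qquad dy=0\ \text{ for all }y\in K\text{ with }|y|\le2r.\tag{6}$$

Put $S=S(A)$. By part (a) and Lemma 9, $H(S)\cong H^*(F)$ as algebras. The divided powers of $S$ descend to $H(S)$ provided $\gamma_i(b)$ is a boundary for every even boundary $b$ and every $i\ge1$.

Each $\gamma_i(b)$ is a scalar multiple of a monomial in $b,\gamma_p(b),\gamma_p\gamma_p(b),\dots$, so it suffices to treat $i=p$. On boundaries, $\gamma_p$ is additive modulo boundaries. It therefore suffices to show that $\gamma_p(dw)$ is a boundary for each word $w=[a_1|\cdots|a_n]$ of odd degree in a spanning set of $S$.

**Case $n\ge2$.** We may assume that $\{1,\dots,n\}=I\sqcup I'$, with $1\in I$ and $n\in I'$, where $a_i\in K_X$ for $i\in I$ and $a_i\in K_E$ for $i\in I'$. Let $R_E$ be the free cdga on $y_i,dy_i$ for $i\in I$, with $|y_i|=|a_i|$. Define $R_X$ in the same way from $I'$. Let $R$ be the diagram
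$$R_X\leftarrow R_X\otimes R_E\to R_E.$$
Sending $y_i$ to $a_i$ defines a map of diagrams $R\to A$, and $w$ is the image of $\tilde w=[y_1|\cdots|y_n]\in S(R)$. By Lemma 9,
$$H(S(R))\cong\operatorname{Tor}_{R_X}(R_X,k)\otimes\operatorname{Tor}_{R_E}(k,R_E)=k.$$
So the cocycle $\gamma_p(d\tilde w)$ is a boundary, and so is its image $\gamma_p(dw)$.

**Case $n=1$.** Here $w=[a]$ with $a\in K$ of even degree. If $|a|\le2r$, then $dw=0$ by (6). Suppose $|a|>2r$.

Let $\Lambda$ be the free cdga on $y,dy$, with $|y|=|a|$, and give both generators weight one. It is acyclic in weights $1,\dots,p-1$. Hence, in weight $p$, the quotient of $\mathbf B\Lambda$ by the words of length one is acyclic. So $\gamma_p(d[y])$ is cohomologous to an element of length one, which for degree reasons is a multiple of $[y^{p-1}dy]$.

Map $\mathbf B\Lambda$ to $S$ by $y\mapsto a$. The cocycle $a^{p-1}da\in K$ has degree $p|a|+1>2pr$, so it bounds in $K$ by (6). Hence $\gamma_p(d[a])$ bounds in $S$. ∎

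## 8. The unconditional range and its sharpness

**Proof of Theorem 2.** Take $q=2p-2$. Then $d(r,p)\le qr$. For odd $r\ge3$, this is the inequality $p\le r(p-2)$; the other cases are immediate.

The operation $P^m$ maps $H^{2m+1}$ to $H^{2mp+1}$. If its source is nonzero, then $2m\ge r$ for even $r$, and $2m\ge r+1$ for odd $r$. In all cases $2mp+1>d(r,p)$. So condition 1 holds and Theorem 1 applies.

In range $[2,2p-1]$, take $q=2p-1$. Condition 1 holds for the same reason. Condition 2 is the hypothesis when $m=1$. For $m\ge2$, the operation in condition 2 lands in degree $2(m-1)p+3>2p-1$. ∎

**Proof of Theorem 3.** For any cdga $A_B$, $p$-th powers of positive-degree elements of $\operatorname{Tor}_{A_B}(k,k)$ vanish by (F5). To contradict both (a) and (b), it thus suffices to find a nonzero $p$-th power in $\tilde H^*(\Omega B)$.

Give $K(\mathbb Z,2m)$ a CW structure with finite skeleta and with $(2m+1)$-skeleton $S^{2m}$. Let $Y_m$ be its $2mp$-skeleton. The fundamental class $x\in H^{2m}(Y_m)$ satisfies $x^p\ne0$.

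(i) This generalizes Menichi's example. Let $2m$ be whichever of $r$ and $r+1$ is even, and put $B=\Sigma Y_m$. It is $r$-connected, of dimension $2mp+1=d(r,p)+1$. Since $K(\mathbb Z,2m)$ is a loop space, $x$ extends over $Y_m\to\Omega\Sigma Y_m$. The extension has nonzero $p$-th power.

(ii) Let $B$ be the $2p$-skeleton of the flag manifold $SU(p+1)/T$, with its Schubert cells. There are no odd cells, so $\Omega B\to\Omega(SU(p+1)/T)$ is $2p$-connected, and hence injective on $H^{2p}$. As spaces,
$$\Omega(SU(p+1)/T)\simeq T\times\Omega SU(p+1).$$
The map $\Omega SU(p+1)\to\Omega SU\simeq BU$ is $(2p+1)$-connected. So $c_1^p$ pulls back to a nonzero class on $\Omega B$.

(iii) Let $B$ be the pushout of
$$\Sigma Y_r\hookleftarrow S^{2r+1}\longrightarrow S^{r+1}\vee S^{r+1},$$
where the right-hand map is the Whitehead product of the two inclusions. Besides the base point, $B$ has two cells of dimension $r+1$, and its other cells have dimensions between $2r+3$ and $2pr+1$.

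The Whitehead product suspends to zero, so the two spheres split off $\Sigma B$. Hence all Steenrod operations of positive degree vanish on $H^{r+1}(B)$. Since $r\ge2$, this gives conditions 1–3 in degree $r+1$. On classes of degree at least $2r+3$, the operations in conditions 1–3 land above degree $2pr+1$. So all three conditions hold.

The composite $S^{2r}\subset Y_r\to\Omega B$ is the Samelson product. Its Hurewicz image is, up to sign, the commutator of the two generators of the tensor algebra $H_*(\Omega(S^{r+1}\vee S^{r+1}))$. This is nonzero in
$$H_{2r}(\Omega B)\cong H_{2r}(\Omega(S^{r+1}\vee S^{r+1})).$$
Some class in $H^{2r}(\Omega B)$ therefore restricts to $x\in H^{2r}(Y_r)$, and its $p$-th power is nonzero. ∎
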